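\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the counting theorems for inhomogeneous Diophantine approximation on $M_0$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $[0,1]$ with logarithmic Fourier decay. Pollington, Velani, Zafeiropoulos and Zorin found an asymptotic formula, valid for $\mu$-almost all $x$, for the number of $n\le N$ with $\|q_nx-\gamma\|\le\psi(q_n)$. We give a short, self-contained proof of their main theorem, which concerns $\alpha$-separated sequences $(q_n)$, and of their theorems for lacunary sequences and for sequences composed of finitely many primes. All three follow, with smaller error terms than in the original, from one correlation estimate for Fej\'er means. Linear forms in logarithms are not needed.
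\end{abstract}

\parskip=1ex

\section{Introduction and results}

\subsection{Background and the lacunary theorem}

We first fix the objects of study. Let $\mu$ be a Borel probability measure supported on a set $F\subseteq[0,1]$. Write $e(y):=e^{2\pi iy}$ and
$$\wh\mu(t):=\int e(-tx)\dd\mu(x).$$
If $\wh\mu$ tends to zero at infinity, then $F$ is an \emph{$M_0$-set}. We shall assume more precisely that, for some $A>0$,
\begin{equation}\label{decay}
\wh\mu(t)=O\big((\log|t|)^{-A}\big)\qquad\text{as }|t|\to\infty .
\end{equation}
Kaufman's measures on the badly approximable numbers \cite{Kaufman} are examples, for every $A$.

Let $\cA=(q_n)_{n\in\N}$ be a strictly increasing sequence of natural numbers. It is \emph{lacunary} if $q_{n+1}\ge\lambda q_n$ for all $n$ and some fixed $\lambda>1$. In that case, \eqref{decay} and the criterion of Davenport, Erd\H{o}s \& LeVeque \cite{DEL} show that $(q_nx)$ is uniformly distributed modulo one for $\mu$-almost all $x$. A finer question is how often this sequence visits a shrinking interval. Fix $\gamma\in[0,1]$ and any function $\psi:\N\to(0,\frac12]$, and put
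$$R(x,N):=\#\{1\le n\le N:\|q_nx-\gamma\|\le\psi(q_n)\},\qquad \Psi(N):=\sum_{n=1}^N\psi(q_n),$$
where $\|\cdot\|$ is the distance to the nearest integer. By analogy with Schmidt's theorem for Lebesgue measure \cite{Schmidt}, one expects $R(x,N)$ to be close to $2\Psi(N)$. Pollington, Velani, Zafeiropoulos \& Zorin \cite{PVZZ} established this in three settings, and our purpose is to give a simple proof that covers them all. The first is that of lacunary sequences.

\begin{thm}\label{thm:lac}
Let $\cA$ be lacunary and let \eqref{decay} hold with $A>2$. Then, for every $\ve>0$ and $\mu$-almost all $x\in F$,
\begin{equation}\label{count}
R(x,N)=2\Psi(N)+O\Big(\Psi(N)^{1/2}\big(\log(\Psi(N)+2)\big)^{3/2+\ve}\Big).
\end{equation}
\end{thm}

In statements of this kind the implied constant may depend on everything except $N$. Since $\Psi(N)\ge\psi(q_1)>0$, bounded quantities are absorbed by the error term.

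\begin{rem}
In \cite{PVZZ} the range of $\psi$ is written as $[0,1]$, but the bound $\psi\le\frac12$ is implicit in the main term: for $\psi\equiv1$ we have $R(x,N)=N$ and $2\Psi(N)=2N$. No generality is lost, because replacing $\psi$ by $\min(\psi,\frac12)$ does not change $R(x,N)$.
\end{rem}

\subsubsection{Relation to earlier work}

Theorem 1 of \cite{PVZZ} is the above statement with the exponents $2/3$ and $2+\ve$ in place of $1/2$ and $3/2+\ve$. Its proof approximates each target from above and below by trapezoids, whose slopes are tuned to partial sums of $\psi$. The error term in \eqref{count} is due to Tan \& Zhou \cite{TZ}, who also allow real $q_n$; see \cite{TZ2} for a matrix analogue. They use Beurling--Selberg majorants and minorants of degree $n^3$, and they estimate first moments and pairwise intersections separately.

The argument of Tan \& Zhou is the closest to ours. In particular, it already exploits the fact that a trigonometric approximation whose degree is a power of $n$ has coefficient sum $O(\log n)$. We use a single approximation, the Fej\'er mean. It is non-negative and has exactly the right integral, so we can centre it and go straight to the variance. The same two properties let us treat the non-lacunary sequences below with no further analysis.

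\subsection{Sequences of slower growth}

Let $\cS=\{p_1,\dots,p_k\}$ be a set of $k$ primes, and let $\cA_\cS$ be the set of natural numbers with no prime factor outside $\cS$.

\begin{thm}\label{thm:smooth}
Let $\cA\subseteq\cA_\cS$ and let \eqref{decay} hold with $A>2k$. Then \eqref{count} holds for every $\ve>0$ and $\mu$-almost all $x\in F$.
\end{thm}

This will be deduced from the main theorem of \cite{PVZZ}, which has two hypotheses on $\cA$. The first is that, for some $B\ge1$ and $C>0$,
\begin{equation}\label{growth}
\log q_n>Cn^{1/B}\qquad(n\ge2).
\end{equation}
The second is that $\cA$ is \emph{$\alpha$-separated} for some $\alpha\in(0,1)$. This means that there is an $m_0\in\N$ such that, whenever $m_0\le m<n$, no $s,t\in\N$ satisfy
$$1\le|sq_m-tq_n|<q_m^\alpha,\qquad s\le m^{12}.$$
The error term involves the gcd sum
$$E(N):=\sum_{1\le m<n\le N}\gcd(q_m,q_n)\min\Big(\frac{\psi(q_m)}{q_m},\frac{\psi(q_n)}{q_n}\Big).$$

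\begin{thm}\label{thm:main}
Let $\cA$ be $\alpha$-separated and satisfy \eqref{growth}, and let \eqref{decay} hold with $A>2B$. Then, for every $\ve>0$ and $\mu$-almost all $x\in F$,
$$R(x,N)=2\Psi(N)+O\Big(\big(\Psi(N)+E(N)\big)^{1/2}\big(\log(\Psi(N)+E(N)+2)\big)^{3/2+\ve}\Big).$$
\end{thm}

Theorems \ref{thm:smooth} and \ref{thm:main} are Theorems 3 and 4 of \cite{PVZZ}, with the exponent of the logarithm lowered from $2+\ve$ to $3/2+\ve$.

A lacunary sequence need not be $\alpha$-separated, and in \cite{PVZZ} the two kinds of sequence require different estimates. We obtain Theorems \ref{thm:lac} and \ref{thm:main} from one statement, in which no separation is assumed. From now on write $\psi_n:=\psi(q_n)$. Given $\alpha\in(0,1)$ and $m\le n$, let
\begin{equation}\label{defw}
w(m,n):=\max\Big\{\min\Big(\frac{\psi_m}{t},\frac{\psi_n}{s}\Big)\ :\ s,t\in\N,\ \ s\le m^4,\ \ |sq_m-tq_n|<q_m^\alpha\Big\},
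\end{equation}
where the maximum of the empty set is $0$. Observe that $w(m,n)\le\psi_n=w(n,n)$.

\begin{thm}\label{thm:gen}
Let $\cA$ satisfy \eqref{growth} and let \eqref{decay} hold with $A>2B$. Fix $\alpha\in(0,1)$ and put $\Phi(N):=\sum_{1\le m\le n\le N}w(m,n)$. Then, for every $\ve>0$ and $\mu$-almost all $x\in F$,
$$R(x,N)=2\Psi(N)+O\Big(\Phi(N)^{1/2}\big(\log(\Phi(N)+2)\big)^{3/2+\ve}\Big).$$
\end{thm}

The idea of the proof is as follows. The correlation between the $m$th and $n$th smoothed targets is a sum over the frequencies $sq_m-tq_n$. The pairs $(s,t)$ that give a small frequency all lie on one line through the origin. The contribution of that whole line is controlled by the error in a Riemann sum, whatever the measure $\mu$. Off the line we simply apply \eqref{decay}.

\begin{rem}
In \cite{PVZZ}, the passage from Theorem \ref{thm:main} to Theorem \ref{thm:smooth} relies on the Baker--W\"ustholz theorem \cite{BW}, which is used to show that $\cA_\cS$ is $\alpha$-separated. We avoid this by cutting $\cA$ into $k$ pieces, each of which is separated for a trivial reason.
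\end{rem}

\begin{rem}
Pavlenkov \& Zorin \cite{PZ} reduced $m^{12}$ to $m^5$ in the definition of separation. Our proof only uses $m^4$. They also replace \eqref{decay} and \eqref{growth} by a more general balance condition between decay and growth, which we do not consider here.
\end{rem}

\section{Basic estimates}\label{sec:basic}

In \S\S\ref{sec:basic}--\ref{sec:prop} we work under the hypotheses of Theorem \ref{thm:gen} and write $\rho:=A/B>2$. By \eqref{decay}, \eqref{growth} and the bound $|\wh\mu|\le1$, for each fixed $c>0$ we have
\begin{equation}\label{high}
|\wh\mu(\ell)|\ll n^{-\rho}\qquad\text{whenever }|\ell|\ge q_n^{\,c}.
\end{equation}

\subsection{Smoothing the targets}

For $H\in\N$, the Fej\'er kernel
$$K_H(y):=\sum_{|h|<H}\Big(1-\frac{|h|}{H}\Big)e(hy)=\frac1H\Big(\frac{\sin\pi Hy}{\sin\pi y}\Big)^2$$
is non-negative and has integral $1$ over a period. It is at most $1/(4H\|y\|^2)$ everywhere, and at least $4H/\pi^2$ when $\|y\|\le1/(2H)$.

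Let $\chi_n$ be the indicator function of $\{y\in\R:\|y-\gamma\|\le\psi_n\}$, so that $R(x,N)=\sum_{n\le N}\chi_n(q_nx)$. We replace it by its Fej\'er mean
$$P_n(y):=(\chi_n*K_{n^4})(y)=\int_{\gamma-\psi_n}^{\gamma+\psi_n}K_{n^4}(y-u)\dd u=\sum_{|h|<n^4}\wh P_n(h)e(hy).$$
The derivative $P_n'$ is the difference of two translates of $K_{n^4}$. Hence
\begin{equation}\label{P}
0\le P_n\le1,\qquad\int_0^1P_n(y)\dd y=2\psi_n,\qquad\int_0^1|P_n'(y)|\dd y\le2 .
\end{equation}
The last bound gives $|\wh P_n(h)|\le1/(\pi|h|)$ for $h\neq0$, and so
\begin{equation}\label{l1}
\sum_{h\ne0}|\wh P_n(h)|\ll\log 2n .
\end{equation}

\begin{lem}\label{lem:smooth}
For $\mu$-almost all $x$, we have $R(x,N)=\sum_{n\le N}P_n(q_nx)+O(1)$.
\end{lem}

\begin{proof}
Put $\delta:=1/(2n^2)$. By \eqref{high}, uniformly in $z\in\R$,
$$\mu\{x:\|q_nx-z\|\le\delta\}\ll n^{-2}\int K_{n^2}(q_nx-z)\dd\mu(x)\ll n^{-2}(1+n^{2-\rho})\ll n^{-2}.$$
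We use this for $z=\gamma\pm\psi_n$. If $y$ is at distance more than $\delta$ from both of these points modulo one, then $\chi_n$ is constant on $[y-\delta,y+\delta]$, and therefore
$$|\chi_n(y)-P_n(y)|\le2\int_\delta^{1/2}K_{n^4}(u)\dd u\le\frac1{2n^4\delta}=n^{-2}.$$
For all other $y$ the left side is at most $1$. Thus $\int|\chi_n(q_nx)-P_n(q_nx)|\dd\mu(x)\ll n^{-2}$. Summing over $n$ shows that $\sum_n|\chi_n(q_nx)-P_n(q_nx)|$ is finite almost everywhere.
\end{proof}

\subsection{Summing along a line}

For $\theta=0$ and coprime $s,t$, the next lemma is a smoothed form of the classical overlap estimate for Lebesgue measure \cite[Chapter 3]{Harman}. What matters for us is its uniformity in $\theta$. The Riemann sum bound in the proof is the simplest case of Koksma's inequality.

\begin{lem}\label{lem:line}
For all $m,n,s,t\in\N$ and $\theta\in\R$,
$$\Big|\sum_{j\ne0}\wh P_m(js)\,\wh P_n(-jt)\,e(j\theta)\Big|\le4\min\Big(\frac{\psi_m}{t},\frac{\psi_n}{s}\Big).$$
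\end{lem}

\begin{proof}
Consider the Riemann sums
\begin{align*}
U(y)&:=\frac1s\sum_{r=0}^{s-1}P_m\Big(\frac{y+r}{s}\Big)=\sum_{j\in\Z}\wh P_m(js)e(jy),\\
V(y)&:=\frac1t\sum_{r=0}^{t-1}P_n\Big(\frac{y+r}{t}\Big)=\sum_{j\in\Z}\wh P_n(jt)e(jy).
\end{align*}
They are non-negative, and their integrals over $[0,1]$ are $2\psi_m$ and $2\psi_n$. A Riemann sum differs from the integral by at most the mesh times the total variation. So \eqref{P} gives $|U-2\psi_m|\le2/s$ and $|V-2\psi_n|\le2/t$. By orthogonality, the sum in the lemma is equal to each of
$$\int_0^1U(y+\theta)\big(V(y)-2\psi_n\big)\dd y\qquad\text{and}\qquad\int_0^1\big(U(y+\theta)-2\psi_m\big)V(y)\dd y .$$
In absolute value, the first is at most $4\psi_m/t$ and the second is at most $4\psi_n/s$.
\end{proof}

\section{The counting theorems modulo a correlation estimate}

Put $g_n(x):=P_n(q_nx)-2\psi_n$. The following estimate is proved in \S\ref{sec:prop}.

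\begin{prop}\label{prop}
Uniformly for $1\le m\le n$,
$$\Big|\int g_mg_n\dd\mu\Big|\le4w(m,n)+O\big(n^{-\rho}(\log2n)^2\big).$$
\end{prop}

As in \cite{PVZZ,TZ}, we pass from second moments to an almost sure bound by the standard variance lemma \cite[Lemma 1.5]{Harman}; see also \cite{Schmidt,Philipp}. Its usual proof is recalled in the appendix.

\begin{lem}\label{lem:var}
Let $f_n\ge0$ be measurable functions, and let $c_n,\phi_n$ be real numbers with $0\le c_n\le\min(1,\phi_n)$. Put $S(N):=\sum_{n\le N}(f_n-c_n)$ and $\Theta(N):=\sum_{n\le N}\phi_n$. Suppose that
$$\int\big(S(b)-S(a)\big)^2\dd\mu\ll\Theta(b)-\Theta(a)$$
uniformly for integers $0\le a<b$. Then, for every $\ve>0$, we have $\mu$-almost everywhere
$$S(N)=O\Big((\Theta(N)+2)^{1/2}\big(\log(\Theta(N)+2)\big)^{3/2+\ve}\Big).$$
\end{lem}

\subsection{Proof of Theorem \ref{thm:gen} modulo Proposition \ref{prop}}

Take $f_n(x):=P_n(q_nx)$, $c_n:=2\psi_n$ and
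$$\phi_n:=2\sum_{m\le n}w(m,n)+n^{1-\rho}(\log2n)^2 .$$
Then $c_n\le\min(1,\phi_n)$, since $w(n,n)=\psi_n\le\frac12$. By Proposition \ref{prop},
$$\int\Big(\sum_{a<n\le b}g_n\Big)^2\dd\mu\le2\sum_{a<n\le b}\ \sum_{m\le n}\Big|\int g_mg_n\dd\mu\Big|\ll\sum_{a<n\le b}\phi_n .$$
As $\rho>2$, we have $\Theta(N)=2\Phi(N)+O(1)$. Lemmas \ref{lem:var} and \ref{lem:smooth} now give the theorem.\qed

\subsection{Proof of Theorem \ref{thm:lac}}

A lacunary sequence satisfies \eqref{growth} with $B=1$. Take $\alpha=1/2$. Any pair $(s,t)$ in \eqref{defw} has $q_n\le tq_n<2sq_m$. Hence $w(m,n)\le2\psi_nq_m/q_n\le2\lambda^{m-n}\psi_n$, and so $\Phi(N)\ll\Psi(N)$. Now apply Theorem \ref{thm:gen}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $m_0\le m<n$ and $d:=\gcd(q_m,q_n)$. By separation, any pair $(s,t)$ in \eqref{defw} has $sq_m=tq_n$, so that $s\ge q_n/d$ and $t\ge q_m/d$. Hence
$$w(m,n)\le d\min\Big(\frac{\psi_m}{q_m},\frac{\psi_n}{q_n}\Big).$$
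For $m<m_0$ and for $m=n$ we use $w(m,n)\le\psi_n$. Altogether $\Phi(N)\le m_0\Psi(N)+E(N)$. Now apply Theorem \ref{thm:gen}.\qed

\section{Establishing Proposition \ref{prop}}\label{sec:prop}

Since $|g_mg_n|\le1$, the estimate is trivial for bounded $n$. By \eqref{growth} we may therefore assume that
\begin{equation}\label{large}
2n^4\le q_n^{1-\alpha}.
\end{equation}
Multiplying out the two trigonometric polynomials gives
\begin{equation}\label{expand}
\int g_mg_n\dd\mu=\sum_{0<|s|\le m^4}\ \sum_{t\ne0}\wh P_m(s)\,\wh P_n(-t)\int e\big((sq_m-tq_n)x\big)\dd\mu(x).
\end{equation}
Call a pair $(s,t)$ in this sum \emph{resonant} if $|sq_m-tq_n|<q_m^\alpha$.

Suppose that $(s,t)$ is not resonant, and put $\ell:=|sq_m-tq_n|\ge q_m^\alpha$. By \eqref{large},
$$q_n\le|t|q_n\le\ell+n^4q_m\le2n^4\ell^{1/\alpha}\le q_n^{1-\alpha}\ell^{1/\alpha},$$
so $\ell\ge q_n^{\alpha^2}$. It follows from \eqref{high} and \eqref{l1} that any set of non-resonant pairs contributes $O(n^{-\rho}(\log2n)^2)$ to \eqref{expand}. If there is no resonant pair, we are done.

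Otherwise, let $(s,t)$ be resonant. Then $s$ and $t$ have the same sign, and dividing by $\pm\gcd(s,t)$ gives a resonant pair $(s_0,t_0)$ of coprime natural numbers. For any resonant pair $(s',t')$, \eqref{large} gives
$$q_n\,|s_0t'-s't_0|=\big|s'(s_0q_m-t_0q_n)-s_0(s'q_m-t'q_n)\big|<2n^4q_m^\alpha\le q_n .$$
Thus $s_0t'=s't_0$, and every resonant pair is an integer multiple of $(s_0,t_0)$. The non-zero multiples of $(s_0,t_0)$, resonant or not, together contribute
$$\int\ \sum_{j\ne0}\wh P_m(js_0)\,\wh P_n(-jt_0)\,e\big(j(s_0q_m-t_0q_n)x\big)\dd\mu(x)$$
to \eqref{expand}. By Lemma \ref{lem:line}, the integrand has absolute value at most $4\min(\psi_m/t_0,\psi_n/s_0)\le4w(m,n)$ for every $x$. All the remaining pairs are non-resonant, and the proposition follows.\qed

\section{Deducing Theorem \ref{thm:smooth} from Theorem \ref{thm:main}}

\subsection{Growth and the gcd term}\label{sec:gcd}

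Let $(q_n)$ be any strictly increasing sequence in $\cA_\cS$. Every exponent in the prime factorisations of $q_1,\dots,q_n$ is at most $\log_2q_n$. So for $n\ge2$ we have $n\le(1+\log_2q_n)^k\le(2\log_2q_n)^k$, and \eqref{growth} holds with $B=k$.

For $E(N)$ we use an Euler product, as is customary for gcd sums (compare \cite{Gal}). Fix $n$ and write $q_m/q_n=\prod_ip_i^{j_i}$ with $j_i\in\Z$. Then $\gcd(q_m,q_n)/\sqrt{q_mq_n}=\prod_ip_i^{-|j_i|/2}$, and different $m$ give different vectors $(j_1,\dots,j_k)$. Therefore
$$\sum_{m<n}\frac{\gcd(q_m,q_n)}{q_n}\le\sum_{m<n}\frac{\gcd(q_m,q_n)}{\sqrt{q_mq_n}}\le\prod_{i=1}^k\ \sum_{j\in\Z}p_i^{-|j|/2}\le6^k,$$
and so $E(N)\le6^k\,\Psi(N)$.

\subsection{Splitting $\cA$ into separated sequences}

We attach to each integer a large prime power dividing it. This is an old device in the study of prime factors of consecutive integers; compare \cite{Erdos,Grimm}.

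Each $q\in\cA$ is a product of powers of $p_1,\dots,p_k$, so for some $i$ it is divisible by a power of $p_i$ that is at least $q^{1/k}$. Put $q$ in the class $\cA_i$ for the least such $i$. If $q<q'$ lie in the same class, then the smaller of the two powers of $p_i$ divides both numbers and is at least $q^{1/k}$. Hence, for all integers $s$ and $t$,
$$sq-tq'=0\qquad\text{or}\qquad|sq-tq'|\ge q^{1/k}.$$
Thus every infinite class, listed in increasing order, is $\alpha$-separated with $\alpha=1/(2k)$ and $m_0=1$. By \S\ref{sec:gcd} and Theorem \ref{thm:main}, it satisfies \eqref{count} almost everywhere.

Those of $q_1,\dots,q_N$ that lie in $\cA_i$ form an initial segment of $\cA_i$, over which the sum of $\psi$ is at most $\Psi(N)$. So the contribution of an infinite class to $R(x,N)-2\Psi(N)$ is within the error term of \eqref{count}. A finite class contributes $O(1)$. Adding the $k$ contributions proves Theorem \ref{thm:smooth}.\qed

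\section{Appendix: proof of Lemma \ref{lem:var}}

If $\Theta$ is bounded, then $\sum c_n<\infty$ and the integrals $\int S(N)\dd\mu$ are bounded. By monotone convergence, $\sum f_n<\infty$ almost everywhere, and the lemma follows.

Otherwise put $N_0:=0$, and for $j\ge1$ let $N_j$ be the largest $N\ge0$ with $\Theta(N)<j$. For $r\ge1$ let
$$T_r:=\sum_{l=0}^r\ \sum_{0\le i<2^{r-l}}\big(S(N_{(i+1)2^l})-S(N_{i2^l})\big)^2 .$$
For each $l$ the bounds given by the hypothesis telescope, so $\int T_r\dd\mu\ll r2^r$. Hence $\sum_rT_r2^{-r}r^{-2-2\ve}$ is integrable, and $T_r\ll2^rr^{2+2\ve}$ almost everywhere. If $0\le j\le2^r$, the binary expansion of $j$ expresses $S(N_j)$ as a sum of at most $r$ of the differences occurring in $T_r$. By the Cauchy--Schwarz inequality, almost everywhere
\begin{equation}\label{dyadic}
\max_{0\le j\le2^r}|S(N_j)|\le(rT_r)^{1/2}\ll2^{r/2}r^{3/2+\ve}.
\end{equation}
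Given $N\ge1$, let $j:=\lfloor\Theta(N)\rfloor$. Then $N_j<N\le N_{j+1}$ and
$$\sum_{N_j<n\le N_{j+1}}c_n\le1+\Theta(N_{j+1})-\Theta(N_j+1)\le2 .$$
Since $f_n\ge0$, this gives $S(N_j)-2\le S(N)\le S(N_{j+1})+2$. It remains to apply \eqref{dyadic} with the least $r\ge1$ such that $2^r\ge j+1$.\qed

\begin{thebibliography}{99}

\bibitem{BW} A. Baker and G. W\"ustholz, Logarithmic forms and group varieties, \emph{J. Reine Angew. Math.} 442 (1993), 19--62.

\bibitem{DEL} H. Davenport, P. Erd\H{o}s and W. J. LeVeque, On Weyl's criterion for uniform distribution, \emph{Michigan Math. J.} 10 (1963), 311--314.

\bibitem{Erdos} P. Erd\H{o}s, On the product of consecutive integers III, \emph{Indag. Math.} 17 (1955), 85--90.

\bibitem{Gal} I. S. G\'al, A theorem concerning Diophantine approximations, \emph{Nieuw Arch. Wiskunde} 23 (1949), 13--38.

\bibitem{Grimm} C. A. Grimm, A conjecture on consecutive composite numbers, \emph{Amer. Math. Monthly} 76 (1969), 1126--1128.

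\bibitem{Harman} G. Harman, \emph{Metric Number Theory}, LMS Monographs (N.S.) 18, Clarendon Press, Oxford, 1998.

\bibitem{Kaufman} R. Kaufman, Continued fractions and Fourier transforms, \emph{Mathematika} 27 (1980), 262--267.

\bibitem{PZ} V. Pavlenkov and E. Zorin, Inhomogeneous Diophantine approximation on $M_0$-sets, arXiv:2401.08849.

\bibitem{Philipp} W. Philipp, Some metrical theorems in number theory, \emph{Pacific J. Math.} 20 (1967), 109--127.

\bibitem{PVZZ} A. D. Pollington, S. Velani, A. Zafeiropoulos and E. Zorin, Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators, \emph{Int. Math. Res. Not.} (2022), 8571--8643. Theorem numbers refer to arXiv:1906.01151.

\bibitem{Schmidt} W. M. Schmidt, Metrical theorems on fractional parts of sequences, \emph{Trans. Amer. Math. Soc.} 110 (1964), 493--518.

\bibitem{TZ} B. Tan and Q.-L. Zhou, Quantitative Diophantine approximation and Fourier dimension of sets: Dirichlet non-improvable numbers versus well-approximable numbers, arXiv:2409.03331.

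\bibitem{TZ2} B. Tan and Q.-L. Zhou, Quantitative matrix-driven Diophantine approximation on $M_0$-sets, arXiv:2504.21555.

\end{thebibliography}

\end{document}
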